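\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\conv}{conv}

\title{Kolmogorov's question for compact and measurable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kolmogorov asked whether a planar set of finite measure can be contracted onto a polygon with arbitrarily small loss of area. Balka, Elekes and M\'ath\'e found an open counterexample and asked about compact sets. We prove that every compact subset of $\RR^d$ can be contracted onto a finite union of simplices with arbitrarily small displacement and loss of measure. We characterize the measurable sets for which Kolmogorov's question has a positive answer, and show that the answer is always positive modulo null sets. For a closed Jordan domain the image can be taken to be a simple polygon.
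\end{abstract}

\maketitle

\section{Introduction}

Write $\lambda$ for Lebesgue measure in $\RR^d$. Laczkovich \cite{L} asked whether every set of positive measure can be mapped onto a cube by a Lipschitz map. In the plane this was proved by Preiss and, in a quantitative form, by Matou\v{s}ek \cite{M}. The general case was recently settled by G\'asp\'ar \cite{G2}. A question of Kolmogorov from 1932 (see \cite{E}) allows any polygon as the target, but requires almost all of the measure to survive. We distinguish three meanings of the word polygon.

\begin{definition}
A \emph{polyhedron} is a finite union of closed simplices, of any dimensions. A \emph{weak polyhedron} is a subset of $\RR^d$ whose boundary lies in a polyhedron of dimension at most $d-1$. A \emph{simple polygon} is a compact planar region bounded by one simple closed polygonal curve.
\end{definition}

For $d=2$, weak polyhedra are the polygons of \cite{BEM}.

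\begin{question}[Kolmogorov]\label{q}
Suppose that $E\subseteq\RR^d$ is measurable and $\lambda(E)<\infty$. Is there, for each $\eps>0$, a contraction $f\colon E\to\RR^d$ such that $f(E)$ is a weak polyhedron of measure at least $\lambda(E)-\eps$?
\end{question}

Balka, Elekes and M\'ath\'e \cite{BEM} showed that the answer is negative for a certain bounded, simply connected open set in the plane. They asked whether it is positive for compact sets \cite[Question 4.1]{BEM}, and whether it is positive for all $E$ if null sets are ignored \cite[Question 4.4]{BEM}. The best positive result so far is the following.

\begin{theorem}[G\'asp\'ar \cite{G1,G2}]\label{t:G}
The answer to Question \ref{q} is positive if $E$ is bounded and $\lambda(\partial E)=0$.
\end{theorem}

A compact set may have a boundary of positive measure, and the compact case is listed as open in \cite{G2}. We settle it, with polyhedra in place of weak polyhedra.

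\begin{theorem}\label{t:compact}
For every compact $K\subseteq\RR^d$ and $\eps>0$ there is a contraction $f\colon K\to\RR^d$ such that $f(K)$ is a polyhedron, $\lambda(f(K))\ge\lambda(K)-\eps$, and $|f(x)-x|\le\eps$ for all $x\in K$.
\end{theorem}

The counterexample of \cite{BEM} works because its closure has larger measure than the set itself, and no contraction with small loss removes the excess. The next theorem shows that this is the only obstruction.

\begin{theorem}\label{t:char}
Let $E\subseteq\RR^d$ be measurable with $\lambda(E)<\infty$. Then
\begin{multline*}
\sup\{\lambda(f(E)): f \text{ is a contraction and $f(E)$ is a weak polyhedron}\}\\
=\max\{\lambda(g(E)): g\colon\RR^d\to\RR^d \text{ is $1$-Lipschitz and } \lambda(g(\cl E))=\lambda(g(E))\}.
\end{multline*}
In particular, Question \ref{q} has a positive answer for $E$ if and only if some $1$-Lipschitz map $g$ satisfies $\lambda(g(\cl E))=\lambda(g(E))=\lambda(E)$.
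\end{theorem}

\begin{corollary}\label{c:domain}
A connected open set $U\subseteq\RR^d$ of finite measure is a counterexample to Question \ref{q} if and only if $\lambda(\partial U)>0$.
\end{corollary}

Theorem \ref{t:char} rests on a sharp bound for the displacement. Let $\rho(A)$ be the radius of a ball of measure $\lambda(A)$.

\begin{theorem}\label{t:disp}
Let $E\subseteq\RR^d$ be bounded and measurable, and let $r>\rho(\cl E\setminus E)$. Then some contraction maps $E$ onto a weak polyhedron and moves no point by more than $r$. The bound cannot be replaced by $c\rho(\cl E\setminus E)$ with $c<1$. Such contractions exist for all $r>0$ if and only if $\lambda(\cl E\setminus E)=0$.
\end{theorem}

The second question of \cite{BEM} mentioned above also has a positive answer.

\begin{theorem}\label{t:null}
Let $E\subseteq\RR^d$ be measurable with $\lambda(E)<\infty$, and let $\eps>0$. There are a contraction $f\colon E\to\RR^d$ and a polyhedron $P\subseteq f(E)$ such that $\lambda(f(E)\setminus P)=0$ and $\lambda(P)\ge\lambda(E)-\eps$.
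\end{theorem}

Finally, for planar domains we answer Kolmogorov's question with the classical meaning of polygon.

\begin{theorem}\label{t:simple}
Let $U\subseteq\RR^2$ be a non-empty bounded connected open set, and let $E$ be measurable with $U\subseteq E\subseteq\cl U$. Then $E$ can be contracted onto a simple polygon with arbitrarily small loss of measure if and only if $\lambda(\cl U\setminus E)=0$ and $\RR^2\setminus\cl U$ is connected.
\end{theorem}

Thus every closed Jordan domain has this property, and an open Jordan domain has it precisely when its boundary curve has zero area.

Our starting point is G\'asp\'ar's theorem that a compact set of small measure can be collapsed into finitely many hyperplanes (Lemma \ref{l:collapse}). We include a different, short proof of it by optimal transport. The first new step is to use it at two scales. Inside the cubes of a fine grid it rounds the density of $E$ to $0$ or $1$, and globally it removes the cubes where rounding fails. The second step is an induction over skeleta in the manner of Federer and Fleming \cite{FF}, carried out with Lipschitz constants close to $1$.

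Section \ref{s:prel} fixes notation and lists the standard tools. Sections \ref{s:meas}, \ref{s:compact} and \ref{s:simple} treat measurable sets, compact sets and simple polygons, respectively. Two problems are posed in Section \ref{s:open}.

\section{Preliminaries}\label{s:prel}

Balls $B(x,r)$ and $r$-neighbourhoods are closed. We write $\inter A$, $\cl A$ and $\partial A$ for interior, closure and boundary, and $\Lip(f)$ for the Lipschitz constant. A \emph{contraction} is a map with $\Lip(f)<1$. For $f\colon A\to\RR^d$ put $\|f-\id\|=\sup_{x\in A}|f(x)-x|$. We call $f$ an \emph{$\eps$-map} if $\Lip(f)\le1+\eps$ and $\|f-\id\|\le\eps$. A composition of two $\eps$-maps is a $3\eps$-map if $\eps\le1$.

An $L$-Lipschitz map $A\to\RR^d$ extends to an $L$-Lipschitz map on $\RR^d$ (Kirszbraun). It preserves measurability and multiplies measure by at most $L^d$. We also use three elementary facts.

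\begin{enumerate}
\item[(P1)] If $f\colon B(y,r)\to\RR^d$ is continuous and $\|f-\id\|\le r$, then $y$ is a value of $f$. This is Brouwer's theorem for $x\mapsto y+x-f(x)$.
\item[(P2)] If $0\le\chi\le1$, $L\ge1$ and $\Lip(f)\le L$, then
\[\Lip\bigl(\id+\chi\cdot(f-\id)\bigr)\le L+\Lip(\chi)\|f-\id\|.\]
\item[(P3)] If $f$ is defined on a subset of $B(0,M)$ and $\Lip(f)\le1+\eps$, then $f/(1+2\eps)$ is a contraction, with displacement at most $\|f-\id\|+2\eps M$.
\end{enumerate}

A continuous map of $\RR^d$ is \emph{piecewise affine} if every polyhedron is a finite union of simplices on which the map is affine. Such a map sends polyhedra to polyhedra and does not raise their dimension. Any two polyhedra are subcomplexes of one triangulation, and a piecewise affine map on a polyhedron is simplicial for suitable triangulations \cite[Chapter 2]{RS}.

We need two results on convex functions. By Brenier's theorem \cite{Br}, if $\mu,\nu$ are compactly supported absolutely continuous measures of equal finite mass, then some convex $\varphi\colon\RR^d\to\RR\cup\{\infty\}$ is differentiable $\mu$-almost everywhere and $\nabla\varphi$ pushes $\mu$ forward to $\nu$. By Moreau's theorem \cite{Mo}, if $h\colon\RR^d\to\RR$ is convex, then for each $x$ there is a unique $y=q(x)$ such that $x-y$ is a subgradient of $h$ at $y$. The \emph{proximal map} $q$ is $1$-Lipschitz, and it is \emph{monotone}: $\langle q(x)-q(x'),x-x'\rangle\ge0$.

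\section{The proofs for measurable sets}\label{s:meas}

All our control of the loss of measure comes from the first lemma. Versions of it appear in \cite[Section 3]{BEM} and \cite[Lemma 2.1]{G1}.

\begin{lemma}\label{l:cont}
Let $A$ be measurable with $\lambda(A)<\infty$. If $L$-Lipschitz maps $f_n\colon A\to\RR^d$ converge pointwise to $g$, then $\lambda(f_n(A))\to\lambda(g(A))$.
\end{lemma}

\begin{proof}
By inner regularity we may assume that $A$ is compact. Extending the maps and passing to subsequences, we may also assume that they are $L$-Lipschitz on $\RR^d$ and converge locally uniformly. The sets $f_n(A)$ lie in shrinking neighbourhoods of the compact set $g(A)$, so $\limsup\lambda(f_n(A))\le\lambda(g(A))$.

Let $G\supseteq A$ be open. By Rademacher's theorem and the area formula, almost every $y\in g(A)$ equals $g(x)$ for some $x\in A$ at which $g$ has an invertible derivative $T$. Choose $t>0$ with $B(x,t)\subseteq G$ and
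\[|T^{-1}(g(x+v)-y)-v|\le t/2\qquad(|v|\le t).\]
For large $n$ the same holds for $f_n$ with the bound $t$, so $y\in f_n(G)$ by (P1). Fatou's lemma gives
\[\lambda(g(A))\le\liminf\lambda(f_n(G))\le\liminf\lambda(f_n(A))+L^d\lambda(G\setminus A),\]
and the last term can be made arbitrarily small.
\end{proof}

\begin{remark}\label{r:reduce}
Suppose that a bounded measurable set admits, for every $\eps$, an $\eps$-map whose image belongs to a class of sets invariant under dilations. By (P3) and Lemma \ref{l:cont}, it admits contractions with image in that class and with arbitrarily small displacement and loss of measure.
\end{remark}

The next lemma is due to G\'asp\'ar: its main assertion follows from \cite[Section 3]{G2} and \cite[Lemma 3.15]{G1}. The use of proximal maps is also his.

\begin{lemma}[G\'asp\'ar]\label{l:collapse}
Let $C\subseteq\RR^d$ be compact and $r>\rho(C)$. There is a piecewise affine $1$-Lipschitz map $q\colon\RR^d\to\RR^d$ with $\|q-\id\|\le r$ such that $q(C)$ lies in a polyhedron of dimension at most $d-1$. Moreover, $q$ is monotone, and every fibre $q^{-1}(y)$ is a convex set not contained in $C$.
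\end{lemma}

\begin{proof}
Call $x$ a \emph{contact point} of a function $\varphi$ if for some $p\in B(0,r)$
\begin{equation}\label{e:contact}
\varphi(z)\le\varphi(x)+\langle p,z-x\rangle+\tfrac12|z-x|^2\qquad(z\in\RR^d).
\end{equation}
Choose a non-empty bounded open $G\supseteq C$ with $\theta=\lambda(B(0,r))/\lambda(G)>1$. Let $\varphi_0$ be a convex function whose gradient pushes $\theta\lambda|_G$ forward to $\lambda|_{B(0,r)}$. The set $G_0$ of points of $G$ where $\nabla\varphi_0$ exists and lies in $B(0,r)$ has full measure in $G$. Let $\varphi$ be the supremum of the affine functions tangent to $\varphi_0$ at points of $G_0$. Then $\varphi$ is convex and $r$-Lipschitz, and $\nabla\varphi_0(z)$ is a subgradient of $\varphi$ at every $z\in G_0$.

We claim that $\varphi$ has no contact point in $C$. This is a standard comparison argument for the Monge--Amp\`ere equation. Suppose that \eqref{e:contact} holds with $x\in C$. Choose $\kappa,t>0$ with $(1+\kappa)^d<\theta$ and $B(x,t)\subseteq G$, and put
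\[\psi(z)=\varphi(x)+\langle p,z-x\rangle+\tfrac{1+\kappa}2|z-x|^2-\tfrac\kappa2t^2 .\]
The open set $D=\{\psi<\varphi\}$ contains $x$ and lies in $B(x,t)$. Let $z\in D\cap G_0$ and $v=\nabla\varphi_0(z)$. For $w\notin D$ we have
\[\psi(w)-\langle v,w\rangle\ge\varphi(w)-\langle v,w\rangle\ge\varphi(z)-\langle v,z\rangle>\psi(z)-\langle v,z\rangle .\]
So $\psi-\langle v,\cdot\rangle$ attains its minimum in $D$, and $v\in\nabla\psi(D)$. Hence
\[\theta\lambda(D)\le\lambda(\nabla\psi(D))=(1+\kappa)^d\lambda(D),\]
which is impossible. This proves the claim.

The function $\varphi$ is a locally uniform limit of maxima of finitely many affine functions with gradients in $B(0,r)$. By the claim and the compactness of $C\times B(0,r)$, one of these maxima, say $\varphi_1(z)=\max_i(\langle a_i,z\rangle+b_i)$ with distinct $a_i$, has no contact point in $C$. Let $q$ be the proximal map of
\[h(y)=\max_z\bigl(\varphi_1(z)-\tfrac12|z-y|^2\bigr)=\max_i\bigl(\langle a_i,y\rangle+b_i+\tfrac12|a_i|^2\bigr).\]
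If $I(y)$ is the set of indices attaining the last maximum, then
\[q^{-1}(y)=y+\conv\{a_i:i\in I(y)\}.\]
Thus $\|q-\id\|\le r$. The graph of $q$ is a finite union of convex polyhedral sets, so $q$ is piecewise affine. If $i\in I(y)$ and $x=y+a_i$, then for all $z$
\[\varphi_1(x)-\tfrac12|x-y|^2\ge\langle a_i,y\rangle+b_i+\tfrac12|a_i|^2=h(y)\ge\varphi_1(z)-\tfrac12|z-y|^2 .\]
This is \eqref{e:contact} for $\varphi_1$ with $p=a_i$, so $x\notin C$. Therefore no fibre lies in $C$, and $I(y)$ has at least two elements whenever $y\in q(C)$. It follows that the bounded set $q(C)$ is covered by finitely many hyperplanes.
\end{proof}

Passing to a limit gives a map which both destroys a small set and fills the gaps left by removing it; compare \cite[Theorem 1.11]{G2}.

\begin{lemma}\label{l:fill}
Let $A\subseteq\RR^d$ be measurable and $\rho(A)<r<\infty$. There is a $1$-Lipschitz map $f\colon\RR^d\to\RR^d$ with $\|f-\id\|\le r$, $\lambda(f(A))=0$ and $f(\RR^d\setminus A)=\RR^d$.
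\end{lemma}

\begin{proof}
Take an open $G\supseteq A$ with $\rho(G)<r$, and compact sets $C_n$ increasing to $G$. Let $q_n$ be given by Lemma \ref{l:collapse} for $C_n$ and $r$. A subsequence converges locally uniformly to a $1$-Lipschitz map $f$ with $\|f-\id\|\le r$. By Lemma \ref{l:cont} each $f(C_m)$ is null, so $f(G)$ is null. The map $f$ is proper, and it is onto by (P1). Hence $f(\RR^d\setminus G)$ is a closed set with null complement, so it equals $\RR^d$.
\end{proof}

We now apply this in each cube of a fine grid.

\begin{lemma}\label{l:grid}
Let $E\subseteq\RR^d$ be bounded and measurable, and let $\eps>0$. There are an $\eps$-map $g\colon\RR^d\to\RR^d$ and finite unions of closed cubes $P$ and $R$ such that $\lambda(E\setminus P)<\eps$, $\lambda(R)<\eps$ and
\[g(E\cap P)=P,\qquad g(R)\subseteq R,\qquad \lambda\bigl(g(E\setminus(P\cup R))\bigr)=0 .\]
\end{lemma}

\begin{proof}
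Choose $0<\tau<1/4$ with $(1+\tau)/(1-4\tau)\le1+\eps$, and put $\eta=\lambda(B(0,\tau^2))<1/2$. Consider the closed cubes of the grid $s\mathbb Z^d$. Call a cube $Q$ \emph{heavy} if $\lambda(Q\setminus E)<\eta s^d$, \emph{light} if $\lambda(Q\cap E)<\eta s^d$, and \emph{mixed} otherwise. Let $P$ and $R$ be the unions of the heavy and of the mixed cubes.

As $s\to0$, the averages of $1_E$ over the cubes converge to $1_E$ in $L^1$. They differ from $1_E$ by at least $\eta$ almost everywhere on $R\cup(E\setminus P)$. So we can fix $s<\eps/\sqrt d$ with $\lambda(R)<\eps$ and $\lambda(E\setminus P)<\eps$.

Let $f_Q$ be given by Lemma \ref{l:fill} with $r=\tau^2s$, for the set $Q\setminus E$ if $Q$ is heavy and for $Q\cap E$ if $Q$ is light. For mixed $Q$ let $f_Q=\id$. Define
\[g_0(x)=x+\min\Bigl\{1,\frac{\dist(x,\partial Q)}{\tau s}\Bigr\}\,(f_Q(x)-x)\qquad(x\in Q).\]
This map fixes $\partial Q$ and sends $Q$ into itself. By (P2) it is $(1+\tau)$-Lipschitz on each cube, and hence on $\RR^d$.

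Let $p\colon\RR\to\RR$ be the continuous function which equals $js$ on $[(j-2\tau)s,(j+2\tau)s]$ for each integer $j$ and is affine in between. Put $\Phi(x)=(p(x_1),\dots,p(x_d))$ and $g=\Phi\circ g_0$. Then $g$ maps every cube into itself and $\Lip(g)\le(1+\tau)/(1-4\tau)$. So $g$ is an $\eps$-map and $g(R)\subseteq R$.

Write $Q_t=\{x\in Q:\dist(x,\partial Q)\ge ts\}$. We have $g_0=f_Q$ on $Q_\tau$, while $\Phi(Q_{2\tau})=Q$ and $\Phi(Q\setminus Q_{2\tau})\subseteq\partial Q$. Suppose that $Q$ is heavy and $y\in Q_{2\tau}$. Then $y=f_Q(x)$ for some $x\notin Q\setminus E$. As $|x-y|\le\tau^2s$, we have $x\in Q_\tau$, so $x\in E$ and $g_0(x)=y$. Thus $g(E\cap Q)=Q$. If $Q$ is light, then $g(E\cap Q_\tau)$ is null, and $g(Q\setminus Q_\tau)\subseteq\Phi(Q\setminus Q_{2\tau})\subseteq\partial Q$. Thus $g(E\cap Q)$ is null.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:null}]
Composing with the nearest point projection onto a large ball, we may assume that $E$ is bounded. Take $g,P,R$ from Lemma \ref{l:grid} with a small parameter $\delta$, and take $q$ from Lemma \ref{l:collapse} for $C=R$ and $r=\rho(R)+\delta$. Then $q(g(E))$ is the union of the polyhedron $q(P)$ and a null set. The map $q\circ g$ is $(1+\delta)$-Lipschitz and its displacement tends to $0$ with $\delta$, so Remark \ref{r:reduce} applies.
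\end{proof}

\begin{lemma}\label{l:step}
Let $E\subseteq\RR^d$ be bounded and measurable, $r>\rho(\cl E\setminus E)$ and $\eps>0$. There are a map $f\colon\RR^d\to\RR^d$ with $\Lip(f)\le1+\eps$ and $\|f-\id\|\le r$, and polyhedra $P'$ and $Z$ with $\dim Z\le d-1$, such that $P'\subseteq f(E)\subseteq P'\cup Z$.
\end{lemma}

\begin{proof}
Take $g$ and $P$ from Lemma \ref{l:grid} with parameter $\delta\le\eps$. The set $C=g(\cl E\setminus\inter P)$ is compact, $P\subseteq g(E)\subseteq P\cup C$, and
\[\lambda(C)\le(1+\delta)^d\bigl(\lambda(\cl E\setminus E)+\delta\bigr).\]
For small $\delta$ we therefore have $\rho(C)<r-\delta$. Let $q$ be given by Lemma \ref{l:collapse} for $C$ and $r-\delta$, and put $f=q\circ g$ and $P'=q(P)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:disp}]
In Lemma \ref{l:step} we have $\partial f(E)\subseteq\partial P'\cup Z$, so $f(E)$ is a weak polyhedron. The first assertion follows from (P3) and this lemma, applied with a slightly smaller $r$.

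If a Lipschitz map $f$ on $\RR^d$ sends a measurable set $E$ onto a weak polyhedron, then $f(\cl E)\subseteq f(E)\cup\partial f(E)$ gives
\begin{equation}\label{e:closure}
\lambda(f(\cl E))=\lambda(f(E)).
\end{equation}
Let $E$ be a countable dense subset of $B(0,1)$, so that $\rho(\cl E\setminus E)=1$. If $f$ moves the points of $E$ by at most $r<1$, then $f(\cl E)\supseteq B(0,1-r)$ by (P1), and \eqref{e:closure} fails. This proves the second assertion.

Finally, suppose that contractions $f_n$ map $E$ onto weak polyhedra and tend uniformly to the identity on $E$, hence on $\cl E$. Then \eqref{e:closure} and Lemma \ref{l:cont} give $\lambda(\cl E)=\lambda(E)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:char}]
Let $\alpha$ be the supremum, and let $f_n$ be admissible contractions with $\lambda(f_n(E))\to\alpha$. Extend them to $\RR^d$ and translate them so that $f_n(0)=0$. We may assume that they converge locally uniformly to a $1$-Lipschitz map $g$. By Lemma \ref{l:cont} we have $\lambda(g(E))=\alpha$. By the same lemma and \eqref{e:closure}, for every $M$
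\[\lambda\bigl(g(\cl E\cap B(0,M))\bigr)=\lim_n\lambda\bigl(f_n(\cl E\cap B(0,M))\bigr)\le\alpha .\]
Hence $\lambda(g(\cl E))=\lambda(g(E))=\alpha$.

It remains to show that $\lambda(g(E))\le\alpha$ for every $1$-Lipschitz $g$ with $\lambda(g(\cl E))=\lambda(g(E))$. Let $p_n$ be the nearest point projection onto $B_n=B(0,n)$, and put $E_n=g(p_n(E))$. Then
\[g(E\cap B_n)\subseteq E_n\subseteq\cl E_n\subseteq g(\cl E\cap B_n)\cup g(\partial B_n),\]
so $\lambda(\cl E_n\setminus E_n)\to0$. By Theorem \ref{t:disp} there are contractions $h_n$ mapping $E_n$ onto weak polyhedra with $\|h_n-\id\|\to0$. The contractions $h_n\circ g\circ p_n$ converge pointwise to $g$ on $E$, and Lemma \ref{l:cont} gives $\lambda(g(E))\le\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:domain}]
If $\lambda(\partial U)=0$, take $g=\id$ in Theorem \ref{t:char}. Conversely, let $g$ be $1$-Lipschitz with $\lambda(g(\cl U))=\lambda(g(U))=\lambda(U)$. We repeat the argument of \cite[Lemma 3.1]{BEM}. If $g$ decreased the distance between two nearby points $x,y\in U$, it would map the balls of radius $|x-y|/2$ around them into two overlapping balls, and measure would be lost. So $g$ is locally an isometry on $U$. By connectedness it agrees with a rigid motion on $\cl U$, whence $\lambda(\cl U)=\lambda(U)$.
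\end{proof}

\section{The proof for compact sets}\label{s:compact}

Lemma \ref{l:step} leaves an irregular set inside $Z$. To treat it one face at a time, we need a retraction which respects all faces and has Lipschitz constant close to $1$.

\begin{lemma}\label{l:retract}
Let $\mathcal S$ be a finite family of simplices in $\RR^d$ and let $\eps>0$. There are $r>0$ and a piecewise affine $\eps$-map $\Pi\colon\RR^d\to\RR^d$ which sends the $r$-neighbourhood of every $S\in\mathcal S$ into $S$.
\end{lemma}

\begin{proof}
Choose hyperplanes $H_1,\dots,H_m$ such that every $S\in\mathcal S$ is an intersection of closed half-spaces bounded by them. Let $\mathcal F$ be the family of these $2m$ half-spaces. It suffices to send the $r$-neighbourhood of each $F\in\mathcal F$ into $F$.

Put $u_i(x)=\dist(x,H_i)$ and $L_I=\bigcap_{i\in I}H_i$, with $L_\emptyset=\RR^d$. By linear algebra there are $s_0>0$ and $M\ge2$ with the following property: if $s\le s_0$ and $u_i(x)\le s$ for all $i\in I$, then $L_I\neq\emptyset$ and $\dist(x,L_I)\le Ms$.

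For $0<t\le s_0M^{-m}$ we construct a map $\Psi_t$. Take a fixed periodic triangulation of $\RR^d$, scaled so that the largest diameter of its simplices is $t/2$. Let $v$ be a vertex. Let $s$ be the first of the numbers $t,Mt,\dots,M^mt$ for which no $u_i(v)$ lies in $(s,Ms]$; it exists by the pigeonhole principle. Let $\Psi_t(v)$ be the orthogonal projection of $v$ onto $L_I$, where $I=\{i:u_i(v)\le s\}$. Extend $\Psi_t$ affinely over the simplices. It has three properties.

\begin{enumerate}
\item[(a)] $\|\Psi_t-\id\|\le M^{m+1}t$, and $\Lip(\Psi_t)\le\Lambda$ with $\Lambda$ independent of $t$.
\item[(b)] If $F\in\mathcal F$ and $\dist(x,F)\le t/2$, then $\Psi_t(x)\in F$.
\item[(c)] If no $u_i(x)$ lies in $[t/2,(M+1)t]$, then $\Psi_t$ is $1$-Lipschitz near $x$.
\end{enumerate}

For (a), note that each vertex moves by at most $Ms\le M^{m+1}t$, and that up to translation the simplices are $t$-fold dilates of finitely many fixed ones.

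For (b), by convexity it is enough to show that $\Psi_t(v)\in F$ for vertices $v$ with $\dist(v,F)\le t$. Let $\partial F=H_i$. If $i\in I$, then $\Psi_t(v)\in H_i$. Otherwise $u_i(v)>Ms>t$, so $v\in F$, and moving $v$ by at most $Ms$ keeps it in $F$.

In (c), all vertices of the simplices containing $x$ have $s=t$ and the same set $I$. So near $x$ the map $\Psi_t$ is the orthogonal projection onto $L_I$.

Now choose $N\ge m\Lambda/\eps$ and $t_1>\dots>t_N>0$ with $M^{m+1}t_1\le\min\{\eps,s_0\}$, such that the intervals $[t_j/2,(M+1)t_j]$ are pairwise disjoint. Put
\[\Pi=\frac1N\sum_{j=1}^N\Psi_{t_j},\qquad r=\frac{t_N}2 .\]
By (c), near any given point all but at most $m$ of the maps $\Psi_{t_j}$ are $1$-Lipschitz. Hence $\Lip(\Pi)\le1+m\Lambda/N\le1+\eps$. The remaining assertions follow from (a), (b) and convexity.
\end{proof}

If $\mathcal S$ contains all faces of a simplex $S$, then $\Pi(S)=S$, because a continuous self-map of a simplex that preserves every face is onto.

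\begin{proof}[Proof of Theorem \ref{t:compact}]
Say that a compact set $K$ has \emph{type $k$} if $P\subseteq K\subseteq P\cup Z$ for some polyhedra $P$ and $Z$ with $\dim Z\le k$. Every compact set has type $d$, and sets of type $0$ are polyhedra. By Remark \ref{r:reduce} it suffices to prove that, for $k\ge1$ and $0<\eps\le1$, a set $K$ of type $k$ can be sent onto a set of type $k-1$ by a $3\eps$-map.

Triangulate $P\cup Z$ so that $P$ and $Z$ are subcomplexes. Let $Y$ be the $(k-1)$-skeleton, and let $S_1,\dots,S_n$ be the $k$-simplices not contained in $P$. Below, $\partial S_i$ denotes the relative boundary. The compact set
\[X_i=P\cup Y\cup\bigcup_{j\ne i}S_j\]
meets $S_i$ exactly in $\partial S_i$. Lemma \ref{l:retract} gives $r>0$ and a piecewise affine $\eps$-map $\Pi$ which sends the $r$-neighbourhood $Y_r$ of $Y$ into $Y$. The sets
\[S_i(t)=\{x\in S_i:\dist(x,\partial S_i)\ge t\}\]
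are simplices or empty. Choose $\kappa>0$ with $\dist(S_i(r/4),X_i)\ge\kappa$ for all $i$.

Let $0<\delta\le r/4$. Apply Lemma \ref{l:step} to the compact set $K\cap S_i$ inside the $k$-dimensional affine hull of $S_i$. We obtain a $\delta$-map $g_i$ of this affine hull into itself, and polyhedra $P_i,Z_i$ with
\[P_i\subseteq g_i(K\cap S_i)\subseteq P_i\cup Z_i,\qquad\dim Z_i\le k-1 .\]
Let $\chi_i\colon S_i\to[0,1]$ be $(4/r)$-Lipschitz, equal to $1$ on $S_i(r/2)$ and to $0$ outside $S_i(r/4)$. Define $g=\id+\chi_i\cdot(g_i-\id)$ on $S_i$, and $g=\id$ on $P\cup Y$.

By (P2), $g$ is $(1+\delta+4\delta/r)$-Lipschitz on each $S_i$. If $x$ and $y$ do not lie in a common $S_i$, then either both are fixed by $g$, or $|x-y|\ge\kappa$. In both cases $|g(x)-g(y)|\le(1+2\delta/\kappa)|x-y|$. So $g$ is an $\eps$-map if $\delta$ is small.

Put $P^*=P\cup\bigcup_i\bigl(P_i\cap S_i(3r/4)\bigr)$, which is a polyhedron. We claim that
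\begin{equation}\label{e:sandwich}
P^*\subseteq g(K)\subseteq P^*\cup\bigcup_iZ_i\cup Y_r .
\end{equation}
We have $P=g(P)\subseteq g(K)$. A point $y\in P_i\cap S_i(3r/4)$ equals $g_i(x)$ for some $x\in K\cap S_i$. Since $\delta\le r/4$, we have $x\in S_i(r/2)$, so $y=g(x)$. This gives the first inclusion.

For the second, let $x\in K\cap S_i$. If $x\notin S_i(r/2)$, then $g(x)\in Y_r$. Otherwise $g(x)=g_i(x)$ lies in $S_i\cap(P_i\cup Z_i)$, and it belongs to $S_i(3r/4)$ or to $Y_r$. All other points of $K$ lie in $P\cup Y$ and are fixed. This proves \eqref{e:sandwich}.

Applying $\Pi$ to \eqref{e:sandwich} yields
\[\Pi(P^*)\subseteq\Pi(g(K))\subseteq\Pi(P^*)\cup\bigcup_i\Pi(Z_i)\cup Y .\]
Hence $\Pi(g(K))$ has type $k-1$.
\end{proof}

\begin{remark}
Simplices of lower dimension cannot be excluded in Theorem \ref{t:compact}. Let $d\ge2$ and $K=\{1\le|x|\le2\}\cup\{0\}$, and let $f_n$ be contractions of $K$ whose loss of measure tends to $0$. As in the proofs of Theorem \ref{t:char} and Corollary \ref{c:domain}, after rigid motions a subsequence converges to a $1$-Lipschitz map fixing the shell. This map must also fix $0$. So along the subsequence, $f_n(0)$ is eventually an isolated point of $f_n(K)$.
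\end{remark}

\section{The proof for simple polygons}\label{s:simple}

In this section $d=2$. A polyhedron given by Theorem \ref{t:compact} may have one-dimensional parts, cut points and holes. The next lemma frees some material along given segments, and we use this material to repair all three defects.

\begin{lemma}\label{l:wall}
Let $K\subseteq\RR^2$ be compact and let $I_1,\dots,I_n\subseteq\inter K$ be non-degenerate segments. Let $\psi_j\colon I_j\times[0,1]\to\RR^2$ be Lipschitz maps with $\psi_j(x,0)=0$. For every $\eps>0$ there are an $\eps$-map $\Theta\colon K\to K$ and a Lipschitz map $w\colon K\to\RR^2$ such that
\[\{(\Theta(z),w(z)):z\in K\}=(K\times\{0\})\cup\bigcup_j\{(x,\psi_j(x,s)):x\in I_j,\ s\in[0,1]\}.\]
\end{lemma}

\begin{proof}
After subdividing, we may assume that any two of the segments coincide or share at most an endpoint. Let $\chi\colon\RR^2\to[0,1]$ be Lipschitz, equal to $1$ near the segments, and compactly supported in $\inter K$. Take $\Pi$ and $r$ from Lemma \ref{l:retract} for the segments and their endpoints, with a small parameter $\delta$. Decrease $r$ so that $\chi=1$ on the $r$-neighbourhoods of the segments.

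Put $\Theta=\id+\chi\cdot(\Pi-\id)$. For small $\delta$ this is an $\eps$-map by (P2), and it sends $K$ into $K$. It is the identity outside $K$ and is onto by (P1), so $\Theta(K)=K$.

By shortening and slightly translating the $I_j$, we find pairwise disjoint segments $J_j$ whose endpoints are within $r/2$ of those of $I_j$. Choose $0<\sigma<r/2$ such that the $\sigma$-neighbourhoods $N_j$ of the $J_j$ are pairwise disjoint. Then $\Theta(N_j)\subseteq I_j$. Define a Lipschitz map by
\[w(z)=\psi_j\bigl(\Theta(z),\,1-\dist(z,J_j)/\sigma\bigr)\quad(z\in N_j),\qquad w=0\text{ elsewhere}.\]
Translate $J_j$ perpendicularly by $(1-s)\sigma$. The map $\Theta$ sends the resulting segment into $I_j$, and its endpoints to those of $I_j$, so it sends it onto $I_j$. Hence the points of $N_j$ produce exactly the pairs $(x,\psi_j(x,s))$, including $I_j\times\{0\}$. The other points of $K$ produce pairs in $K\times\{0\}$, and among them all $(x,0)$ with $x\in K\setminus\bigcup_jI_j$.
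\end{proof}

\begin{proof}[Proof of Theorem \ref{t:simple}]
Put $K=\cl U$. Suppose first that contractions $f_n$ map $E$ onto simple polygons with loss tending to $0$. As in the proofs of Theorem \ref{t:char} and Corollary \ref{c:domain}, we may assume that $f_n\to\id$ uniformly on $K$, and we get $\lambda(K\setminus E)=0$.

Let $z\notin K$. For large $n$ the inclusion $K\to\RR^2\setminus\{z\}$ is homotopic to $f_n$. It is therefore null-homotopic, since $f_n(K)=f_n(E)$ is contractible and avoids $z$. By Borsuk's criterion \cite[Chapter XI]{ES}, this means that $z$ lies in the unbounded component of $\RR^2\setminus K$. So $\RR^2\setminus K$ is connected.

For the converse, by Remark \ref{r:reduce} it is enough to send $E$ onto simple polygons by $\eps$-maps for all $\eps>0$.

\smallskip
\emph{Step 1. For every $\eps>0$, some $\eps$-map sends $K$ onto a connected compact region bounded by finitely many disjoint simple closed polygonal curves.}

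Let $f$ be given by Theorem \ref{t:compact} with a small parameter. Then $P=f(K)$ is a connected polyhedron of positive measure. Triangulate it, and call an edge \emph{free} if it lies in no triangle. Let $\Gamma_1\subseteq\Gamma_2\subseteq\cdots$ be connected finite unions of segments in $U$ whose union is dense in $U$.

Let $e$ be a free edge. For large $n$ the connected set $f(\Gamma_n)$ is not contained in $e$, so the interior points of $e$ that it misses form an interval. These intervals decrease, and their lengths tend to $0$ by density. Thus they are eventually empty or shrink to a point of $e$. We add this point to the vertices, for each free edge. Now every compact subset of the relative interior of a free edge lies in some $f(\Gamma_n)$.

Take $\Pi$ from Lemma \ref{l:retract}, with a small parameter, for all simplices of the triangulation, and put $f_1=\Pi\circ f$. Then $f_1(K)=P$. Since $\Pi$ preserves the edges and is constant near each vertex, $f_1(\Gamma)$ contains all free edges for some $\Gamma=\Gamma_n$. Also, as $f(U)$ is dense in $P$, for each vertex $v$ there is a non-degenerate segment $I_v\subseteq U$ with $f_1(I_v)=\{v\}$.

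Define a Lipschitz map $\mu\colon P\to\RR^2$ as follows. On a free edge $[a,b]$ with unit normal $\nu$ put $\mu(y)=\dist(y,\{a,b\})\,\nu$, and put $\mu=0$ elsewhere. Apply Lemma \ref{l:wall} to the segments of $\Gamma$ with $\psi(x,s)=s\mu(f_1(x))$, and to the segments $I_v$ with any admissible $\psi$ whose image is $[-1,1]^2$.

The image of $K$ under $f_1\circ\Theta+tw$ is the union of $P$, a thin triangle based on each free edge, and the squares $v+[-t,t]^2$. For small $t$, the union of $P$ and the thin triangles is a surface with boundary except possibly at the vertices $v$. Near these it is a union of non-degenerate sectors, so adding the squares makes it a surface everywhere. If the parameters are small and $t$ is chosen last, then $f_1\circ\Theta+tw$ is an $\eps$-map.

\smallskip
\emph{Step 2. For every $\eps>0$, some $\eps$-map sends $K$ onto a simple polygon.}

Let $P$ now be a region given by Step 1 with parameter $\delta$. Let $\widehat P$ be the simple polygon obtained by filling its holes. We have $\lambda(\widehat P\setminus P)\to0$ as $\delta\to0$. Indeed, $\RR^2\setminus K$ is an increasing union of closed connected sets with bounded complements. For small $\delta$, any given one of them misses $P$, and hence $\widehat P$. So $\limsup\lambda(\widehat P)\le\lambda(K)$, while $\lambda(P)\to\lambda(K)$ by Lemma \ref{l:cont}.

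If $P=\widehat P$, we are done. Otherwise let $C\subseteq\inter\widehat P$ be a finite union of squares which contains $\cl(\widehat P\setminus P)$ in its interior and satisfies $\lambda(C)<\lambda(\widehat P\setminus P)+\delta$. Then $\partial C\subseteq\inter P$. Take $q$ from Lemma \ref{l:collapse} for $C$ and $r=\rho(C)+\delta$. Triangulate $C$ and $q(C)$ so that $q$ is simplicial.

We claim that for every triangle $\Delta$ of $C$ there are a non-degenerate segment $I\subseteq\partial C$ and a Lipschitz map $\phi\colon I\times[0,1]\to C$ whose image contains $\Delta$, such that
\begin{equation}\label{e:fibre}
\phi(x,0)=x,\qquad q(\phi(x,s))=q(x).
\end{equation}
As $q(C)$ has dimension at most $1$, there are two cases.

Suppose that $q(\Delta)$ is an edge $e$, with midpoint $y$. Each triangle mapped onto $e$ has two sides mapped onto $e$, and $q^{-1}(y)\cap C$ is the union of the segments joining the midpoints of such pairs of sides. The fibre $q^{-1}(y)$ is convex and not contained in $C$, so we can follow it from $\Delta$ to $\partial C$. This yields edges $J_0,\dots,J_l$ mapped onto $e$, where $J_0\subseteq\partial C$, consecutive edges are sides of a common triangle, and the last of these triangles is $\Delta$. Put $I=J_0$. Let $\phi(x,\cdot)$ be the polygonal path through the points of $J_0,\dots,J_l$ lying over $q(x)$, spending time $1/l$ on each piece.

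Suppose that $q(\Delta)$ is a point $y$. The convex set $D=q^{-1}(y)$ contains $\Delta$ and is not contained in $C$, so it has an interior point outside $C$. The segment from an interior point of $\Delta$ to this point first meets $\partial C$ at some $z\in\inter D$. Choose a short segment $I\subseteq\partial C\cap D$ containing $z$. Let $\phi$ shrink $I$ to $z$, move it back along the segment into $\Delta$, and then sweep out $\Delta$. All of this takes place in $C\cap D$, which proves the claim.

Apply Lemma \ref{l:wall} to $P$ and these segments, with $\psi(x,s)=\phi(x,s)-x$ and parameter $\delta$. Then $\Theta+w$ maps $P$ onto $P\cup C=\widehat P$, and $q\circ(\Theta+w)=q\circ\Theta$ by \eqref{e:fibre}. Since $q$ is monotone, the piecewise affine map $q_t=(1-t)q+t\id$ is injective for $0<t<1$. So $q_t(\widehat P)$ is a simple polygon. It is the image of $P$ under
\[q_t\circ(\Theta+w)=(1-t)\,q\circ\Theta+t\,(\Theta+w).\]
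For small $t$ this map has Lipschitz constant at most $1+2\delta$ and displacement at most $r+2\delta$. As $r\to0$ with $\delta$, composing it with the map of Step 1 completes Step 2.

\smallskip
\emph{Step 3. Passing from $K$ to $E$.}

Let $f$ map $K$ onto a simple polygon $Q$ as in Step 2. The set $N=f(K\setminus E)$ is null, and $Q\setminus N\subseteq f(E)\subseteq Q$. Take $\Pi$ and $r$ from Lemma \ref{l:retract} for all simplices of a triangulation of $Q$; we may assume that $r$ is small. Take $g$ from Lemma \ref{l:fill} for $N$ and $r/2$. Then $\Pi(g(Q))\subseteq Q$.

For a triangle $\Delta$ of $Q$, the compact set $\Delta(r)=\{x\in\Delta:\dist(x,\partial\Delta)\ge r\}$ lies in $g(\Delta\setminus N)$. Since $\Pi(\Delta)=\Delta$ and $\Pi(\Delta\setminus\Delta(r))\subseteq\partial\Delta$, the compact set $\Pi(\Delta(r))$ contains $\inter\Delta$, and so equals $\Delta$. Hence $\Pi\circ g\circ f$ maps $E$ onto $Q$. It is an $\eps$-map if the parameters are small.
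\end{proof}

\section{Open Questions}\label{s:open}

The proof of Theorem \ref{t:simple} uses paths to thicken the lower-dimensional parts of a polyhedron, and this is special to the plane.

\begin{question}
Let $d\ge3$, and let $K\subseteq\RR^d$ be homeomorphic to a closed $d$-dimensional ball. Can $K$ be contracted onto a piecewise linear ball with arbitrarily small loss of measure?
\end{question}

Proximal maps and orthogonal projections are $1$-Lipschitz because the norm is Euclidean.

\begin{question}
Does Theorem \ref{t:compact} hold for contractions with respect to an arbitrary norm on $\RR^d$?
\end{question}

\end{document}
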